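# Cyclic covers and Milnor fibers of hyperplane arrangements over number fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study whether the first Betti number of the Milnor fiber of a hyperplane arrangement is combinatorial, for arrangements defined over a number field $k$. Suppose that the arrangement has $n$ hyperplanes, that its coefficients have logarithmic size at most $h\geq\log n$, and that at most $\mu$ hyperplanes contain any subspace of codimension two. We prove that the monodromy on the first cohomology of the Milnor fiber is trivial unless $n\leq c_k\,\mu\,h^C$, where $C$ is an absolute constant. Outside this range the first Betti number is therefore $n-1$. A similar statement holds for local systems of prime power order. The main new ingredient is that, modulo a suitable prime, a nontrivial monodromy eigenvalue produces a $1$-form which annihilates the Frobenius vector field.

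## 1. Introduction

Let $\mathcal A$ be a central arrangement of $n\geq 2$ distinct hyperplanes in $\mathbb C^m$, given by linear forms $\ell_1,\dots,\ell_n$, and let $U\subset\mathbb P^{m-1}$ be its projectivized complement. The Milnor fiber
$$F=\{\ell_1\cdots\ell_n=1\}\subset\mathbb C^m$$
is an $n$-fold cyclic cover of $U$. The eigenspaces of the monodromy on $H^1(F,\mathbb C)$ are the groups $H^1(U,\mathcal L_\lambda)$ with $\lambda^n=1$, where $\mathcal L_\lambda$ is the rank one local system with monodromy $\lambda$ around every hyperplane. The eigenspace for $\lambda=1$ has dimension $n-1$.

**Question 1.1.** Does the intersection lattice of $\mathcal A$ determine $b_1(F)$?

Elduque and Herradón Cueto [EH, Section 11] reduced Question 1.1 to a question about one Hodge number of the mixed Hodge structures that they constructed on Alexander modules. Papadima and Suciu [PS] answered it for line arrangements with only double and triple points, and proposed a general formula. Recently Xie, Yu and Zheng [XYZ] proved that, in rank at least three, every eigenvalue has order at most $5$. Their criterion shows that an eigenvalue $\lambda\neq1$ requires a positive proportion of the pairs of hyperplanes to meet in flats of multiplicity at least three.

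There are three familiar sources of arrangements with that many multiple points:

1. arrangements with flats of very large multiplicity, such as the monomial arrangements;
2. line arrangements dual to progressions on a cubic curve;
3. lattice-like arrangements, whose coefficients are small algebraic integers.

Both (1) and (2) contain infinite families with nontrivial monodromy. Arrangements of type (3) can have quadratically many points of multiplicity four or more, which places them far outside the range of [PS]. This paper shows that they produce no such families.

### 1.1. Summary of the main results

Let $k\subset\mathbb C$ be a number field. We say that $\mathcal A$ has *height at most $h$ over $k$* if $h\geq\max(1,\log n)$ and the forms $\ell_i$ can be chosen with coefficients in $\mathcal O_k$ all of whose conjugates have absolute value at most $e^h$. We write $\mu$ for the largest number of hyperplanes of $\mathcal A$ containing a common subspace of codimension two.

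**Theorem 1.2.** *There is an absolute constant $C$, and for every number field $k$ a constant $c_k$, with the following property. Let $\mathcal A$ be a central arrangement of $n$ hyperplanes, in any dimension, of height at most $h$ over $k$. If*
$$n>c_k\,\mu\,h^C,$$
*then the monodromy acts trivially on $H^1(F,\mathbb C)$, and $b_1(F)=n-1$.*

For instance, fix $\delta>0$. Among arrangements with $\mu\leq n^{1-\delta}$ and integer coefficients bounded by $\exp(n^{\delta/2C})$, only finitely many intersection lattices occur with nontrivial monodromy. The theorem also applies to every set of at least $H^{2+\delta}$ lines with integer coefficients in $[-H,H]$, once $H$ is large, because there $\mu=O(H^2)$.

Theorem 1.2 is deduced from a statement about more general cyclic covers.

**Theorem 1.3.** *There is an absolute constant $C$, and for every number field $k$ and prime power $N>1$ a constant $c_{k,N}$, with the following property. Let $\mathcal A$ be an arrangement of $n$ lines in $\mathbb P^2$, of height at most $h$ over $k$. Let $\mathcal L$ be a rank one local system on $U$ whose monodromy around each line is a primitive $N$-th root of unity, which may depend on the line. If $n>c_{k,N}\,\mu\,h^C$, then $H^1(U,\mathcal L)=0$.*

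The proof rests on a structure theorem in positive characteristic, Theorem 3.1. It says that if a cyclic cover of the plane, branched along sufficiently many $\mathbb F_p$-lines, has a faithful character in its first cohomology, then the branch lines lie in few pencils.

**Remark 1.4.** Theorem 1.2 does not settle Question 1.1 in general. It says nothing when $\mu$ is comparable to $n$ or when the height is very large, and its constant depends on $k$.

The dependence on $\mu$ is necessary, as a pencil shows. So is the dependence on $k$. Indeed, the lines dual to the points $(t:t^2:1-t^3)$ with $t^{3d}=1$ form a $3$-net with $\mu=3$ and bounded coefficients, and such a net has nontrivial monodromy [PS]. We do not know whether the dependence on $h$ can be removed.

### 1.2. Outline of the paper

Section 2 attaches a coloring of the lines to a nonzero cohomology class and collects the incidence bounds that we need. Section 3 takes place over $\mathbb F_p$. In Section 4 we apply its result at many primes and show that, apart from one color, most of the dual points lie on a curve of small degree. Section 5 treats the remaining color. Theorem 1.3 is proved in Section 6. Section 7 contains the proof of Theorem 1.2 and its consequence for the Hodge numbers of [EH].

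### 1.3. Summary of the techniques and new insights

The vector field $(x^p-x)\partial_x+(y^p-y)\partial_y$ is tangent to every $\mathbb F_p$-line. It is classical in the theory of free arrangements, and it underlies the method of Stöhr and Voloch [SV]. The new step is to pair it with an eigenform on the cover, for primes $p$ equal to a small multiple of $n$. The pairing vanishes for degree reasons. Closedness of the form then imposes a congruence at every rational point, and these congruences force the branch lines into a bounded number of pencils.

The other ingredients have known sources:

- The coloring is the modular resonance of [PS].
- The passage from many primes to a curve of small degree is the determinant method, used as in the inverse sieve theorem of Helfgott and Venkatesh [HV].
- Section 5 composes correspondences in the manner of Elekes and Szabó [ES].
- Section 6 uses the theorems of Raz, Sharir and de Zeeuw [RSZ] and of Merel [M], together with an approximate subgroup argument of the kind found in [GT].

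The recent preprint [CT] finds a cubic curve in every planar set with quadratically many collinear triples and boundedly many points on a line. That hypothesis excludes lattice-like sets, and we do not use this result.

## 2. Preliminaries

### 2.1. Conventions

We prove Theorem 1.3 by contradiction. The following assumption is in force except in Sections 3 and 7.

**Assumption 2.1.** The field $k$ and the power $N$ of a prime $r$ are fixed, as is a number $\varepsilon>0$ that is small in terms of $k$ and $N$. The pair $(\mathcal A,\mathcal L)$ is as in Theorem 1.3, but $H^1(U,\mathcal L)\neq0$. Moreover $n\geq\mu h^C$ for a large absolute constant $C$, and $n$ is large in terms of $k$, $N$ and $\varepsilon$.

It suffices to show that this is impossible. Implied constants are absolute unless a subscript says otherwise. Since $h\geq\log n$, any constant depending only on $k,N,\varepsilon$ is smaller than $h$. Exponents written as $h^{O(1)}$ do not depend on $C$. Hence $\mu h^{O(1)}=o(n)$ and $h^{O(1)}=o(n^{1/6})$.

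Let $P\subset\mathbb P^2(k)$ be the set of $n$ points dual to $\mathcal A$. No line contains more than $\mu$ of them. Two points *collide* at a prime $\mathfrak p$ if they have the same reduction. A point, or the corresponding line, is *simple* at $\mathfrak p$ if it collides with no other.

We only use primes of degree one. By the prime ideal theorem, the sum of $\log\operatorname{Nm}\mathfrak p$ over such primes with norm in $[x,2x]$ is asymptotic to $x$.

### 2.2. The coloring

Let $\zeta$ be a primitive $N$-th root of unity and $\Lambda=\mathbb Z_r[\zeta]$, so that $\Lambda/(\zeta-1)=\mathbb F_r$. Let $\rho$ be the monodromy character of $\mathcal L$. For a meridian $g_L$ of a line $L$, write $\rho(g_L)=\zeta^{m_L}$, where $r\nmid m_L$. The cocycle
$$\sigma=\frac{\rho-1}{\zeta-1}$$
reduces to the class $\bar\sigma\in H^1(U,\mathbb F_r)$ with $\bar\sigma(g_L)=m_L$.

If a nonzero multiple of a cocycle $\xi$ is a coboundary, then evaluating at an element $g$ with $\rho(g)=\zeta$ shows that $\xi=\xi(g)\sigma$. So $\sigma$ generates the torsion of $H^1(U,\Lambda_\rho)$. This module has positive rank, and its quotient by $\zeta-1$ injects into $H^1(U,\mathbb F_r)$. We can therefore fix $\xi\in H^1(U,\Lambda_\rho)$ whose reduction $\bar\xi$ is not a multiple of $\bar\sigma$.

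**Definition 2.2.** The *color* of a line $L$, and of its dual point, is $c(L)=\bar\xi(g_L)/m_L\in\mathbb F_r$.

By the choice of $\xi$, at least two colors occur.

**Lemma 2.3** (cf. [PS, Lemma 3.1]). *If $x,y\in P$ have different colors, then the line $xy$ contains a third point of $P$ whose color differs from that of $x$.*

*Proof.* Let $L_1,\dots,L_t$ be the lines of $\mathcal A$ through a point. Choose local meridians $g_i$ whose product $g$ is central in the local fundamental group. The equality $\xi(g_ig)=\xi(gg_i)$ gives $\sigma(g_i)\xi(g)=\sigma(g)\xi(g_i)$. Modulo $\zeta-1$ this reads
$$\sum_j m_{L_j}\bigl(c(L_j)-c(L_i)\bigr)=0.$$
Such a sum cannot have exactly one nonzero term. ∎

### 2.3. Incidence bounds

The complex Szemerédi–Trotter theorem [T, Z] says that $a$ points and $b$ lines have $O(a^{2/3}b^{2/3}+a+b)$ incidences. In particular, for $s\geq2$, the number of lines containing at least $s$ of the $a$ points is $O(a^2/s^3+a/s)$.

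**Lemma 2.4.** *If $W\subset P$ and $|W|\leq\delta n$, then $O(\sqrt\delta\,n^2+\mu n)$ pairs of points of $P$ span a line meeting $W$.*

*Proof.* Put $M=\delta^{-1/2}$. Summing over dyadic ranges, the lines with more than $M$ points of $P$ carry $O(n^2/M+\mu n)$ pairs. The other lines through a given point of $W$ carry at most $Mn$ pairs. ∎

**Lemma 2.5.** *There is an absolute constant $\beta>0$ such that the complement of every color class has at least $\beta n$ points.*

*Proof.* Let $A$ be a color class, $B=P\setminus A$ and $b=|B|\geq1$. We may suppose that $b\leq n/2$. By Lemma 2.3, each of the at least $bn/2$ pairs in $A\times B$ spans a line with at least two points of $B$.

For dyadic $s\geq2$, let $n_s=O(b^2/s^3+b/s)$ be the number of lines with between $s$ and $2s$ points of $B$. These lines carry
$$O\bigl(s\cdot\min\{\mu n_s,\ n^{2/3}n_s^{2/3}+n+n_s\}\bigr)$$
of the pairs. Fix $0<\theta<1$. Use the first bound for $s\geq\theta b$ and the second for $s<\theta b$. Summing and dividing by $b$ gives
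$$n=O\bigl(\mu/\theta^2+n^{2/3}b^{1/3}+\theta n+b\bigr).$$
Take $\theta$ to be a small absolute constant and recall that $\mu=o(n)$. ∎

From now on, a *collinear triple* consists of three distinct points.

**Lemma 2.6.** *Let $\Gamma_1,\Gamma_2,\Gamma_3$ be irreducible plane curves of degrees between $2$ and $d$, not all equal to one cubic. If $S_i\subset\Gamma_i$ have at most $n$ points each, then $S_1\times S_2\times S_3$ contains at most $d^{O(1)}n^{11/6}$ collinear triples.*

*Proof.* We combine two results of [RSZ].

- By [RSZ, Theorem 6.1], the number of such triples is $O_d(n^{11/6})$ unless $\Gamma_1\cup\Gamma_2\cup\Gamma_3$ is a line or a cubic.
- By [RSZ, Theorem 1.1], an irreducible polynomial of degree $e$ involving all three variables either has $O(e^{13/2}n^{11/6})$ zeros on every product of three sets of size $n$, or has a zero set given near a general point by $\varphi_1(u_1)+\varphi_2(u_2)+\varphi_3(u_3)=0$, with $\varphi_i$ locally biholomorphic.

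The closure of the set of collinear triples in $\Gamma_1\times\Gamma_2\times\Gamma_3$ is a surface of degree $O(d^3)$. Each of its components dominates each $\Gamma_i\times\Gamma_j$. Apply a generic affine coordinate to each factor. The image of a component is then the zero set of an irreducible polynomial of degree $O(d^3)$ involving all three variables.

If the second alternative held for this polynomial, short arithmetic progressions in the coordinates $\varphi_i$ would give arbitrarily large subsets of the $\Gamma_i$ with quadratically many collinear triples. This contradicts the first result, so the bound with explicit dependence on the degree applies. ∎

## 3. Cyclic covers of the plane over a prime field

Let $\mathcal B$ be a set of $\mathbb F_p$-rational lines, with equations $\ell_L$. Let $s_L$ be integers whose sum is divisible by $N$. Over $\overline{\mathbb F}_p$, let $V$ be the cyclic cover
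$$t^N=\prod_{L\in\mathcal B}\ell_L^{s_L}$$
of the complement of $\mathcal B$ in $\mathbb P^2$. Here $N$ is still a power of the prime $r$.

**Theorem 3.1.** *There is a constant $c_N$ with the following property. Suppose that*

1. *$|\mathcal B|\leq Kp$, where $K\geq1$ and $p>c_NK^2$;*
2. *$s_L$ is prime to $N$ for more than $Np$ lines $L$;*
3. *a faithful character of the deck group occurs in $H^1(V,\overline{\mathbb Q}_r)$.*

*Then there is a set $\Sigma\subset\mathbb P^2(\mathbb F_p)$ of at most $c_NK^2$ points which meets every line $L$ with $N\nmid s_L$.*

We first replace the cohomology class by a differential form.

**Lemma 3.2.** *Under these hypotheses, $V$ carries a nonzero closed regular $1$-form $\omega$ on which the deck group acts by a faithful character, and which has at most logarithmic poles along the divisors over the lines of $\mathcal B$.*

*Proof.* By (2), $V$ is connected. Let $\overline V$ be an equivariant resolution of the normalization of $\mathbb P^2$ in $V$, and let $M=\mathcal O(V)^*/\overline{\mathbb F}_p^{\,*}$. Over $\overline{\mathbb F}_p$, every homologically trivial divisor has a principal multiple. The Gysin sequence therefore gives
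$$0\to H^1(\overline V,\mathbb Q_r)\to H^1(V,\mathbb Q_r)\to M\otimes\mathbb Q_r(-1)\to0.$$

Suppose that a faithful character occurs in the last term. Since $p\nmid N$, one also occurs in $M\otimes\overline{\mathbb F}_p$. The map $d\log$ embeds this space in the closed logarithmic forms. Indeed, the Cartier operator shows that a minimal linear relation among forms $d\log u_i$ can be scaled to have coefficients in $\mathbb F_p$, and a unit with zero differential is a $p$-th power.

Otherwise the character occurs in $H^1(\overline V)$. Then the Albanese variety of $\overline V$ has a nonzero abelian subvariety killed by the $N$-th cyclotomic polynomial in a generator of the deck group. So a faithful character occurs among the invariant $1$-forms of the Albanese variety. These forms are closed, and their pullback to $\overline V$ is injective by Igusa's theorem [I]. ∎

*Proof of Theorem 3.1.* Take as line at infinity a rational line outside $\mathcal B$. Put
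$$X=x^p-x,\qquad Y=y^p-y,\qquad \vartheta=X\partial_x+Y\partial_y,\qquad\eta=X\,dy-Y\,dx.$$
Every affine linear function $\ell$ over $\mathbb F_p$ satisfies $\vartheta\ell=\ell^p-\ell$. So $\vartheta$ is tangent to all rational affine lines and is invariant under rational affine changes of coordinates. It has a pole of order $p-1$ along the line at infinity.

**Step 1: $\omega(\vartheta)=0$.** The cover is tame, so $\vartheta$ lifts to a logarithmic vector field. Hence $\omega(\vartheta)$ is regular in codimension one over $\mathbb A^2$, and $\omega(\vartheta)^N$ is a polynomial in $x,y$ of degree at most $N(p-1)$.

If $s_L$ is prime to $N$, the deck group fixes the divisor over $L$ pointwise, so the eigenfunction $\omega(\vartheta)$ vanishes on it. By (2), the polynomial is zero.

**Step 2: a rational eigenfunction of $\vartheta$.** By Step 1, $\omega=\psi\eta$ for a rational function $\psi$ on $V$. This function is $t^j$ times an element of $\overline{\mathbb F}_p(x,y)$, with $j$ prime to $N$. Since $d\eta=-2\,dx\wedge dy$, closedness of $\omega$ means that $\vartheta\psi=2\psi$. Thus $\Psi=\psi^N\in\overline{\mathbb F}_p(x,y)$ satisfies
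$$\vartheta\Psi=2N\Psi.\tag{3.3}$$

Write $\sum\nu_\Gamma\Gamma$ for the divisor of $\Psi$ on $\mathbb A^2$. If $\Gamma\notin\mathcal B$, then $\nu_\Gamma$ is a nonnegative multiple of $N$. If $L\in\mathcal B$, then $\nu_L\equiv js_L\pmod N$. Also $\nu_L\geq-N$, because $\eta/\ell_L$ is a nonvanishing logarithmic form at the generic point of $L$. Finally, $\Psi$ vanishes along the line at infinity, where $\omega$ is regular and $\eta$ has a pole. It follows that
$$\sum|\nu_\Gamma|\deg\Gamma\leq2NKp.\tag{3.4}$$

Remove from $\Psi$ the factors with $pN\mid\nu_\Gamma$. This preserves (3.3), (3.4) and the residues of all the $\nu_\Gamma$ modulo $N$.

At a point $q\in\mathbb F_p^2$, the linear part of $\vartheta$ is minus the Euler field. Comparing terms of lowest order in (3.3) gives
$$\operatorname{ord}_q\Psi+2N\equiv0\pmod p,\qquad\text{where }\operatorname{ord}_q\Psi=\sum\nu_\Gamma\operatorname{mult}_q\Gamma.\tag{3.5}$$

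**Step 3: components of large multiplicity.** Call $\Gamma$ *thick* if $|\nu_\Gamma|\geq p/100$. By (3.4), the thick components have total degree at most $200NK$. We claim that they are rational lines.

Let $\Gamma\notin\mathcal B$ be thick, of degree $e$. Then $e^2<p$ if $c_N$ is large. Since $N\mid\nu_\Gamma$, we have $p\nmid\nu_\Gamma$, so (3.3) shows that $\vartheta$ is tangent to $\Gamma$.

If $x$ is constant on $\Gamma$, then $X=0$ on $\Gamma$ and the claim holds. Otherwise $x$ is a separating function on $\Gamma$, and $Y=y'X$ with $y'=dy/dx$. Differentiating gives $y''=0$. A function of degree less than $p$ with zero derivative is constant. Applying this to $y'$ and then to $y-y'x$, we find that $\Gamma$ is a line $y=ax+b$. The equation $Y=aX$ gives $a,b\in\mathbb F_p$.

**Step 4: the set $\Sigma$.** Let $\Delta=\sum|\nu_\Gamma|\Gamma$, summed over the components that are not thick, and put $m_q=\operatorname{mult}_q\Delta$. Bézout's theorem for distinct components and the genus formula for each single component give
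$$\sum_q m_q\,(m_q-p/100)\leq(\deg\Delta)^2\leq(2NKp)^2,$$
where $q$ runs over any finite set of points. So $m_q\geq p/10$ for only $O(N^2K^2)$ points $q$.

Let $\Sigma$ consist of the following rational points:

- the affine points with $m_q\geq p/10$;
- the intersection points of two thick lines;
- the points at infinity of the thick lines;
- the points at infinity lying on at least $p/2$ lines of $\mathcal B$.

Then $|\Sigma|=O(N^2K^2)<p/2$.

Let $q\in\mathbb F_p^2\setminus\Sigma$. By (3.5), the integer $\operatorname{ord}_q\Psi+2N$ is a multiple of $p$. If $q$ lies on no thick line, this integer has absolute value less than $p/4$, so it is zero. If $q$ lies on a thick line $T$, it is within $p/4$ of $\nu_T$, so it depends only on $T$.

A rational affine line $L$ whose closure misses $\Sigma$ meets each thick line in exactly one affine point. Consequently, the integer $\sum_{q\in L\cap\mathbb F_p^2}\operatorname{ord}_q\Psi$ is the same for all such lines. Modulo $N$ it equals
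$$j\Bigl(p\,s_L+\sum_{L'\text{ not parallel to }L}s_{L'}\Bigr),$$
where $s_L=0$ for $L\notin\mathcal B$.

Now let $L\in\mathcal B$ miss $\Sigma$. Fewer than $p/2$ of the $p$ rational lines in its direction belong to $\mathcal B$, and fewer than $p/2$ meet $\Sigma$. Comparing $L$ with one of the remaining lines gives $jp\,s_L\equiv0\pmod N$. Hence $N\mid s_L$. ∎

## 4. Reduction modulo primes

### 4.1. Specialization of the cohomology class

Let $\mathfrak p$ be a prime of degree one and norm $p\neq r$. Scale the equations of the lines to be primitive at $\mathfrak p$. The complement of their product is a smooth scheme over the strict henselization of $\mathcal O_{k,\mathfrak p}$. Let $U_{\mathfrak p}$ be its special fiber. The cover $t^N=\prod\ell_L^{m_L}$ extends over this scheme, and hence so does $\Lambda_\rho$.

**Lemma 4.1.** *If two lines that are simple at $\mathfrak p$ have different colors, then $H^1(U_{\mathfrak p},\Lambda_\rho)$ has positive rank.*

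*Proof.* On a smooth scheme, the nearby cycles of a lisse sheaf with torsion prime to $p$ are its restriction to the special fiber [SGA7, Exposé XIII, §2.1]. Applying this to the finite quotients of $\Lambda_\rho$ gives a map
$$H^1(U,\Lambda_\rho)\to H^1(U_{\mathfrak p},\Lambda_\rho),$$
compatible with the analogous map for $\mathbb F_r$.

The group $H^1(U,\mathbb F_r)$ consists of the Kummer classes of the functions $\prod\ell_L^{b_L}$ of degree zero. These functions are units on the whole scheme, so their classes map to the Kummer classes of their reductions. Thus the values of $\bar\xi$ and $\bar\sigma$ on the meridian of a simple line are unchanged by specialization.

It follows that the image of $\bar\xi$ is not a multiple of the image of $\bar\sigma$. The character $\rho$ still has order $N$ on $U_{\mathfrak p}$, since there is a simple line. By the description of torsion in Section 2.2, the image of $\xi$ is not torsion. ∎

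### 4.2. A curve containing most points of all colors but one

**Proposition 4.2.** *There are a color class $A$, possibly empty, and a curve $\Gamma$ of degree at most $h^3$ which contains all but $15\varepsilon n$ points of $B=P\setminus A$.*

*Proof.* **The primes.** Put $x=\varepsilon n/(2N)$, and let $\mathfrak p$ have degree one and norm $p\in[x,2x]$. Apply Lemma 4.1 and Theorem 3.1, with $K=2N/\varepsilon$. One of the following holds:

- at most $Np\leq\varepsilon n$ points of $P$ are simple;
- all simple points have the same color;
- the reductions of the simple points lie on at most $c_NK^2\leq h$ lines.

By the pigeonhole principle, there are a color class $A$ and a set $\mathcal P$ of these primes, with $\sum_{\mathcal P}\log p\geq x/(2r)$, such that the following holds for $B=P\setminus A$.

(∗) *For each $\mathfrak p\in\mathcal P$, all but $\varepsilon n$ of the simple points of $B$ reduce into a curve $\Gamma_{\mathfrak p}$ of degree at most $h$.*

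**A decomposition of $P$.** Call a set of $\binom{e+2}{2}$ points lying on no curve of degree $e$ an *$e$-block*. A finite set containing no $e$-block lies on a curve of degree $e$.

Put $R=\lceil1/\varepsilon\rceil$ and $e_i=R^i\lceil h^2\rceil$. Remove $e_R$-blocks from $P$ for as long as possible, and call what remains $P_R$. Then remove $e_{R-1}$-blocks to obtain $P_{R-1}$, and continue down to $P_0$. For some $i<R$ we have $|P_{i+1}\setminus P_i|\leq\varepsilon n$.

Let $\Gamma$ be a curve over $k$ of degree $e_i\leq h^3$ containing $P_i$, and let $S=P\setminus P_{i+1}$. It suffices to show that $|S\cap B|<14\varepsilon n$. Suppose otherwise.

The set $S$ is a disjoint union of $e$-blocks, for various $e\geq e_{i+1}$. Let $D$ be the sum of $e+1$ over these blocks, so that $D\leq2n/e_{i+1}$. We claim that $S$ imposes independent conditions on forms of degree $D$.

Fix $v\in S$. On the $e$-block containing $v$, some form of degree $e$ vanishes at every point except $v$. For any other $e$-block, take a linear form $\ell$ vanishing at $v$ and nowhere on that block. The products $\ell f$ with $\deg f=e$ take arbitrary values on the block and vanish at $v$. So some form of degree $e+1$ vanishes on the block but not at $v$. The product of all these forms proves the claim.

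**The determinant.** Form the matrix whose rows are the values of the monomials of degree $D$ at the given integral coordinates of the points of $S$. It has a nonzero minor $\mathfrak d\in\mathcal O_k$ of size $|S|$, and
$$\log|\operatorname{Nm}\mathfrak d|=O_k(n\log n+nDh)=O_k(n\log n+n^2/h)=o(n^2).\tag{4.3}$$

We now bound the rank of this matrix modulo $\mathfrak p\in\mathcal P$. Let $\Gamma'$ be the union of $\Gamma_{\mathfrak p}$ and the reduction of $\Gamma$. The rows of the points reducing into $\Gamma'$ span a space of dimension at most $2e_i(D+1)\leq5\varepsilon n$. Each residue class outside $\Gamma'$ adds at most one to the rank.

Consider a point of $S\cap B$ that reduces outside $\Gamma'$ and collides with no other point of $S$. Either it is simple, or it collides with a point of $P_{i+1}\setminus P_i$. By (∗) and the choice of $i$, there are at most $2\varepsilon n$ such points. Every other point of $S\cap B$ reduces into $\Gamma'$ or shares its class with another point of $S$. So the rank is at most
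$$|S|-\tfrac12\bigl(|S\cap B|-2\varepsilon n\bigr)+5\varepsilon n\leq|S|-\varepsilon n.$$

Thus $\mathfrak d$ has valuation at least $\varepsilon n$ at every $\mathfrak p\in\mathcal P$. This gives $\log|\operatorname{Nm}\mathfrak d|\geq\varepsilon^2n^2/(4Nr)$, which contradicts (4.3). ∎

## 5. Collinear triples with two points on curves

By Lemma 2.3, a point of the remaining color lies on many chords of $\Gamma$. The next result shows that such points also lie on a curve of small degree.

**Proposition 5.1.** *Let $\Gamma_1,\Gamma_2$ be irreducible curves, possibly equal, of degrees between $2$ and $h^3$, and let $Z\subset P\setminus(\Gamma_1\cup\Gamma_2)$. Suppose that $(P\cap\Gamma_1)\times(P\cap\Gamma_2)\times Z$ contains at least $n^2/h^{14}$ collinear triples. Then some curve of degree $h^{O(1)}$ contains at least $n/h^{O(1)}$ points of $Z$.*

*Proof.* Let $\Omega$ be the fourfold of pairs $(z,z')$ of distinct points outside $\Gamma_1\cup\Gamma_2$. Let $f_2$ be an equation of $\Gamma_2$. For $t=(x,x')\in\Gamma_1\times\Gamma_1$, put
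$$G(t;z,z')=f_2\bigl((x\times z)\times(x'\times z')\bigr).$$
Thus $G$ vanishes when the lines $xz$ and $x'z'$ meet on $\Gamma_2$.

For fixed $(z,z')\in\Omega$, the equation $G=0$ defines a curve in $\Gamma_1\times\Gamma_1$ of degree $O(h^9)$ in the Segre embedding. Neither $x$ nor $x'$ is constant on any component of it. For a component $\gamma$ of such a curve, let $\Omega_\gamma\subset\Omega$ be the closed set of pairs for which $G$ vanishes on $\gamma$.

By Bézout's theorem, any system of equations $G(t;\cdot)=0$ defines a subset of $\Omega$ whose components have total degree $h^{O(1)}$. This applies in particular to $\Omega_\gamma$.

**Step 1: five points nearly determine $\gamma$.** We claim that there is a number $\Theta=h^{O(1)}$ such that any set of more than $\Theta$ points of $\gamma$ contains points $t_1,\dots,t_5$ with
$$\Omega_\gamma=\{G(t_1;\cdot)=\dots=G(t_5;\cdot)=0\}.$$

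Suppose that $t_1,\dots,t_j$ have been chosen. In each component of their common zero set that is not contained in $\Omega_\gamma$, pick a pair outside $\Omega_\gamma$. For each of these $h^{O(1)}$ pairs, $G$ has $h^{O(1)}$ zeros on $\gamma$. Choose $t_{j+1}$ outside all these zeros. This lowers the maximal dimension of the components not contained in $\Omega_\gamma$, so none remain after five steps.

We call such a quintuple *defining* for $\gamma$. A given quintuple is defining for at most $O(h^9)$ curves, since all of them are components of the curve attached to any one pair in its zero set.

**Step 2: the pairs attached to $\gamma$.** Call $(z,z')\in\Omega_\gamma$ *proper* if, at a general point of $\gamma$, the point $y=xz\cap x'z'$ differs from $x$ and $x'$. This is an open condition on $\Omega_\gamma$.

A point $z$ has at most $h^3$ proper partners $z'$. Indeed, there are at most $h^3$ rational maps $y\colon\gamma\dashrightarrow\Gamma_2$ with $y\in xz$. Given $y$, the point $z'$ lies on all the lines $x'y$, and these are not all equal because $\Gamma_1$ is not a line.

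We claim that the points $z$ occurring in proper pairs are not dense in the plane. Otherwise there is a holomorphic map $g$ on a small ball such that $(z,g(z))$ is always proper. Work near a general point of the ball and a general point $t$ of $\gamma$, and put $z'=g(z)$.

Keep $t$ fixed and move $z$ along the line $xz$. The point $y\in\Gamma_2\cap xz$ cannot move, so $z'$ stays on the line $x'y$. Therefore $dg_z$ maps the direction of $zx$ into the direction of $z'x'$. Both directions vary with $t$, so $dg_z$ cannot have rank one.

Suppose that $dg_z$ is invertible. It then defines a projectivity between the pencils of lines at $z$ and $z'$. The intersection points of corresponding lines lie on a conic through $z$, possibly degenerate. These points sweep out an arc of $\Gamma_2$, which is impossible because $\Gamma_2$ is not a line and does not contain $z$.

Hence $g$ is constant. But then $y\in\Gamma_2\cap x'z'$ is independent of $z$, which confines $z$ to the line $xy$. This contradiction proves the claim.

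It follows that the points $z$ occurring in proper pairs lie on a curve of degree $h^{O(1)}$.

**Step 3: a partition of $P$.** Put $L=\Theta h^{48}$. The coordinates of two distinct points of $P$ have a nonzero $2\times2$ minor of norm $e^{O_k(h)}$, and every prime at which the points collide divides it. By averaging, there is a prime $\mathfrak q$ of degree one and norm $q\in[n/L,2n/L]$ at which $O_k(nLh)$ pairs collide.

Call a point *crowded* if its residue class modulo $\mathfrak q$ contains more than $M=Lh^{36}$ points of $P$. There are $O_k(n/h^{35})$ crowded points. Let $P'$ be the set of uncrowded points of $P\cap\Gamma_1$. Call $\gamma$ *rich* if it contains at least $n/h^{38}$ points of $P'\times P'$.

We claim that there are at most $nh^{O(1)}$ rich curves. Group the points of $P'\times P'$ on a rich curve $\gamma$ by their reductions modulo $\mathfrak q$. Each group has at most $M^2$ points. The reduction of $\gamma$ at a place over $\mathfrak q$ is a curve of degree $O(h^9)$, so there are $O(h^9q)$ groups.

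By the choice of $L$, the groups with at most $\Theta$ points contain at most $n/(2h^{38})$ points in total. So at least $n/(2h^{38}M^2)$ groups have more than $\Theta$ points, and each of these contains a defining quintuple. On the other hand, $P'\times P'$ contains at most $n^2M^8$ quintuples of points with a common reduction. The claim follows from Step 1.

**Step 4: counting.** By the Cauchy–Schwarz inequality, there are at least $n^3/h^{28}$ pairs of collinear triples $(x,y,z)$, $(x',y,z')$ with the same point $y$. In at most $h^6\mu n^2$ of them the two triples lie on one line. In $O_k(n^3/h^{29})$ of them, $x$ or $x'$ is crowded. After discarding these, at least $n^3/(2h^{28})$ remain. In each of them $y$ is determined by the other four points, and $(z,z')\in\Omega$.

A given pair $(z,z')$ occurs at most $h^6n$ times. So at least $n^2/(4h^{34})$ pairs occur at least $n/(4h^{28})$ times each. Every such pair is a proper pair for some rich curve.

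By Step 3, a single rich curve $\gamma$ accounts for at least $n/h^{O(1)}$ of these pairs. By Step 2, they involve at least $n/h^{O(1)}$ distinct points $z\in Z$, all lying on a curve of degree $h^{O(1)}$. ∎

**Corollary 5.2.** *All but $O(\sqrt\varepsilon\,n)$ points of $P$ lie on a reduced curve of degree $h^{O(1)}$ with no linear component.*

*Proof.* Let $A$, $B$ and $\Gamma$ be as in Proposition 4.2. Let $W$ be the set of points of $B$ lying on no nonlinear component of $\Gamma$. Then $|W|\leq15\varepsilon n+h^3\mu\leq16\varepsilon n$.

By Lemmas 2.4 and 2.5, all but $O(\sqrt\varepsilon\,n)$ points $z\in A\setminus\Gamma$ are joined to at least $\beta n/2$ points $x\in B$ by lines missing $W$. By Lemma 2.3, each such line contains another point $y\in B\setminus W$. Hence each such $z$ lies in at least $n/h^7$ collinear triples $(x,y,z)$ with $x\in\Gamma_1$ and $y\in\Gamma_2$, for some nonlinear components $\Gamma_1,\Gamma_2$ of $\Gamma$.

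There are at most $h^6$ pairs $(\Gamma_1,\Gamma_2)$. For each of them, apply Proposition 5.1 repeatedly until fewer than $n/h^7$ of the corresponding points $z$ are left uncovered. This takes $h^{O(1)}$ steps. Take the union of $\Gamma$ and all the curves obtained. Its linear components contain $\mu h^{O(1)}=o(n)$ points of $P$, so they can be dropped. ∎

## 6. Proof of Theorem 1.3

Let $\Gamma$ be the curve of Corollary 5.2. Let $W$ be the set of points of $P$ that are not smooth points of $\Gamma$, so that $|W|=O(\sqrt\varepsilon\,n)$.

Call an ordered pair of distinct points of $P$ *bad* if its line meets $W$, or if it belongs to a collinear triple in $P\setminus W$ that is not contained in a single cubic component of $\Gamma$. By Lemmas 2.4 and 2.6, there are at most $\delta^2n^2$ bad pairs, where $\delta=O(\varepsilon^{1/8})$. Call a point *good* if it has at most $\delta n$ bad partners. All but $\delta n$ points are good.

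Lemma 2.3 now gives the following.

(∗∗) *If $x$ and $y$ have different colors and $(x,y)$ is not bad, then both lie on one irreducible cubic component of $\Gamma$. The third intersection point of $xy$ with this cubic lies in $P\setminus W$, and its color differs from that of $x$.*

Let $A$ now be the largest color class and $B$ its complement, so that $|A|\geq n/r$ and $|B|\geq\beta n$. Choose a good point of $B$. By (∗∗), it lies on a unique component $E$ of $\Gamma$. This component is a cubic, and $E\setminus W$ contains all but $\delta n$ points of $A$. Put
$$T=\{\text{good points of }(A\cap E)\setminus W\},\qquad Y=(B\cap E)\setminus W.$$
Then $|T|\geq n/(2r)$. Applying (∗∗) at any point of $T$ gives $|Y|\geq\beta n/2$.

The cubic $E$ has more than nine $k$-points, so it is defined over $k$. The group $J=\operatorname{Pic}^0(E)$ acts simply transitively on its smooth locus. It is an elliptic curve, a one-dimensional torus, or the additive group. In each case
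$$|J(k)_{\rm tors}|\leq\tau$$
for an integer $\tau$ depending only on $k$. For elliptic curves this is Merel's theorem [M]. For a torus it holds because the torus splits over an extension of degree at most two.

For $x\in T$, let $\iota_x$ be the involution of the smooth locus of $E$ sending $y$ to the third point on the line $xy$. By (∗∗), it maps all but $\delta n$ points of $Y$ into $Y$. Fix $x_0\in T$. The composition $\iota_{x_0}\iota_x$ is translation by $x-x_0\in J(k)$, and it maps all but $2\delta n$ points of $Y$ into $Y$.

Put $j=5r\tau$, and let $T_j\subset J(k)$ be the set of sums of $j$ elements of $T-x_0$. We may take $\varepsilon$ so small that $2j\delta\leq\beta/4$. Then every element of $T_j$ maps at least half of $Y$ into $Y$. Counting pairs in $Y\times Y$ gives
$$|T_j|\leq2|Y|\leq2n.$$

The image of $T-x_0$ in $J(k)/J(k)_{\rm tors}$ has at least $n/(2r\tau)$ elements. This quotient is torsion-free and so can be ordered. In an ordered abelian group, the $j$-fold sumset of a set of $a$ elements has more than $j(a-1)$ elements. Therefore
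$$|T_j|>j\Bigl(\frac n{2r\tau}-1\Bigr)=\frac52\,n-j>2n.$$
This contradiction shows that Assumption 2.1 cannot hold, and Theorem 1.3 follows. ∎

## 7. Application to Milnor fibers

*Proof of Theorem 1.2.* If $\mathcal A$ has rank two, then $\mu=n$ and the hypothesis fails as soon as $c_k\geq1$. So suppose that the rank is at least three.

Restricting to a coordinate subspace complementary to the intersection of all the hyperplanes, we may assume that $m\leq n$. We look for a linear map $\mathbb C^3\to\mathbb C^m$ under which every independent triple of the forms $\ell_i$ stays independent. This amounts to the nonvanishing of a nonzero polynomial of degree at most $n^3$ in the entries of the matrix. So the entries can be chosen to be integers in $[0,n^3]$.

The resulting plane section is an essential line arrangement with the same $n$ and $\mu$. Its height over $k$ is at most $h+4\log n\leq5h$. The plane is transversal to all flats, so by the Lefschetz theorem for complements, the groups $H^1(U,\mathcal L_\lambda)$ are unchanged.

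By [XYZ], these groups vanish for an essential line arrangement whenever $\lambda$ has order at least $6$. The orders $2,3,4,5$ are prime powers, and Theorem 1.3 applies to each of them. Only $\lambda=1$ remains, so $b_1(F)=n-1$. ∎

Finally, let $\mathcal A$ be an essential line arrangement. Choose a generic line at infinity, let $f$ be a reduced equation of the resulting affine arrangement, and let $U^f$ be the infinite cyclic cover of its complement defined by $f$. Let $M$ be the combinatorially determined exponent denoted by $N$ in [EH, Section 11].

**Corollary 7.1.** *Among line arrangements satisfying the hypothesis of Theorem 1.2, the intersection lattice determines the dimensions of all graded pieces of the Hodge filtration of [EH] on*
$$H_2(U^f,\mathbb C)\big/(t^M-1)H_2(U^f,\mathbb C).$$

*Proof.* It is shown in [EH, Section 11] that $H_1(U^f,\mathbb C)\cong H_1(F,\mathbb C)$. The dimensions in question are expressed there in terms of $\dim H_1(U^f,\mathbb C)$ and combinatorial data. By Theorem 1.2, $\dim H_1(U^f,\mathbb C)=n-1$. ∎
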